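\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Chaotic stirring and the recovery of tracer dynamics from two images}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The response time of sea-surface temperature has been estimated from a satellite image by using the Lyapunov exponents of a separately measured flow. It is proved here that a second image removes the need to know either the flow or the source. The tracer is advected by an arbitrary smooth flow, and its forcing has a random part, which may be arbitrarily weak and confined to large scales. Almost surely, two images determine the displacement and the mean relaxation rate of a parcel if and only if it lies in the chaotic set of the preceding flow. Nonlinear reactions are allowed. For a first-order tracer with diffusivity $D$, observed with $n$ noisy pixels, both fields are recovered with an error of order $(n^{-1/2}+D)^{1-\epsilon}$, for every $\epsilon>0$, provided that all small patches are stretched in logarithmic time. The exponent $1/2$ cannot be increased. Without the stretching condition there is no power-law stability.
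\end{abstract}

\maketitle

{\bf\noindent A change between two images of the sea surface may be due to currents, to the relaxation of anomalies, or to fresh heating. If the images are smooth these causes cannot be told apart, since any error in the first two can be absorbed by the third. Chaotic stirring breaks the ambiguity. It makes filaments that no smooth source can imitate, and the movement and fading of these filaments reveal the current and the relaxation rate. We determine exactly where this information is present, and show that it survives noise, finite resolution and weak diffusion.}

\section{\label{sec:intro}Introduction}

The small-scale pattern of a relaxing tracer depends on the ratio of its relaxation rate, $\alpha$, to the rate of stirring \cite{Corrsin}. Its scaling exponents have been related to the distribution of finite-time Lyapunov exponents \cite{Chertkov,Nam,Neufeld}. Abraham and Bowen \cite{AB} applied this theory to the East Australian Current. They found a Lyapunov exponent of $4\times10^{-7}$~s$^{-1}$, inferred a response time of about 20 days for sea-surface temperature (SST), and suggested that tracer time-scales may be read from imagery once the advection has been characterised.

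That method has three limitations. It needs 40 to 80 days of velocity data. It returns one value of $\alpha$ for the whole region. Finally, the scaling formula gives biased estimates: for simulated fields with response times of 5, 10, 20 and 40 days it returned 21, 24, 29 and 50 days \cite{AB}. Some outside information is unavoidable with one image, since speeding up the flow and the tracer dynamics together leaves the image unchanged.

Image sequences have long been used to estimate currents, by cross-correlation \cite{Emery} or by inverting the heat equation \cite{Kelly}. Relaxation terms \cite{OP} and changes of brightness and contrast \cite{Neg,HF} have also been fitted. These methods close an underdetermined problem with extra assumptions, for even a conserved tracer does not directly constrain the velocity along its contours. The uniqueness theorems for velocity known to us take the source and reaction as given. They also need boundary values of the flow, a momentum equation, or several tracer fields \cite{Sharma,Burman,Borggaard,BY}. Reaction rates have been studied for diffusing fields driven by space-time white noise. There, in two dimensions and over a fixed time, refining the measurements gives no power-law convergence \cite{ATW}.

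In this paper the velocity, the relaxation rate and the source are all unknown smooth fields, with arbitrary time dependence, and the data are two images. Theorem~1 gives a necessary and sufficient condition for uniqueness, and Theorem~2 gives one for stability. Two related ideas have appeared in other settings. A deformation can be recovered from one realisation of a rough isotropic Gaussian field \cite{AC}, and an autonomous differential equation can be recovered from a chaotic orbit that explores its phase space \cite{Shumaylov}. Neither applies to a stirred tracer, which is strongly anisotropic and is here seen only twice. Our proofs use Yomdin's rescaling argument \cite{Yomdin}, and a count of competing models in the spirit of Sauer {\it et al.} \cite{SYC}.

\section{\label{sec:model}Tracer model and image data}

All quantities are dimensionless, and smooth means infinitely differentiable. The velocity $\bm v(\bm x,t)$ on the plane is piecewise continuous in time. It is bounded, as is each of its spatial derivatives, and $L>0$ is a bound for $|\nabla\bm v|$. It need not be divergence-free. Along trajectories the tracer obeys
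\begin{equation}
\label{eq:model}
\frac{dC}{dt}=R(\bm x,t,C)+\xi(\bm x,t).
\end{equation}
The reaction $R(\bm x,t,c)$ is piecewise continuous in $t$ and smooth in $(\bm x,c)$. It and each of its $(\bm x,c)$ derivatives are $O(1+|\bm x|+|t|+|c|)$, and
\begin{equation}
0<\alpha_-\le-\partial_cR\le\alpha_+ .
\end{equation}
The tracer is \emph{first-order} if $R=\alpha(\bm x,t)[C_0(\bm x,t)-c]$, where $\alpha$ has bounded spatial derivatives. Reference \cite{AB} takes $\alpha$ constant and $C_0$ linear in latitude.

The term $\xi$ represents weather, as in the stochastic model of SST \cite{FH}. It is a centred stationary Gaussian field, independent of $\bm v$ and $R$, with continuous spatial derivatives of all orders. Its spectral density satisfies
\begin{equation}
\label{eq:spectrum}
\Phi(\bm k,\omega)\ge\frac{\Phi_0}{1+\omega^2}\qquad(|\bm k|\le k_0)
\end{equation}
for some $\Phi_0,k_0>0$, however small. There need be no forcing above the wavenumber $k_0$. By Fernique's theorem \cite{Bogachev} and the Borel--Cantelli lemma, $\xi$ and each of its spatial derivatives are almost surely $O(1+|\bm x|+|t|)$. Probabilities refer to $\xi$, with the flow held fixed.

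The tracer is the solution of Eq.~(\ref{eq:model}) that has forgotten its initial state, namely the limit of solutions started from zero at times tending to $-\infty$. The images are $C_1=C(\cdot,0)$ and $C_2=C(\cdot,\tau)$, with $\tau>0$. We often write $C$ for $C_1$. The parcel at $\bm x$ at time zero was at $\bm X_s(\bm x)$ at time $-s$, and will be at $\bm\psi(\bm x)$ at time $\tau$. Integrating Eq.~(\ref{eq:model}) between the images gives
\begin{equation}
\label{eq:transfer}
C_2(\bm\psi(\bm x))=H(\bm x,C_1(\bm x)),
\end{equation}
where $H$ is smooth and $H(\bm x,\cdot)$ is an increasing diffeomorphism of the line. The average of the relaxation rate $-\partial_cR$ along the parcel's path is
\begin{equation}
\label{eq:abar}
\bar\alpha(\bm x)=-\tau^{-1}\log\partial_cH(\bm x,C_1(\bm x)).
\end{equation}
For a first-order tracer $H=E(\bm x)c+S(\bm x)$, with $E=e^{-\tau\bar\alpha}$, and
\begin{equation}
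\label{eq:integral}
C(\bm x)=\int_0^\infty W_s(\bm x)F(\bm X_s(\bm x),-s)\,ds,
\end{equation}
where $F=\alpha C_0+\xi$ and $W_s=\exp[-\int_0^s\alpha(\bm X_u,-u)\,du]$.

The letter $K$ denotes constants that may change from line to line. They never depend on the small lengths, small errors or long times under discussion. In bounds on a single realisation they may depend on that realisation.

Fix $h=\frac12\min(1,\alpha_-/L)$. On bounded sets,
\begin{equation}
\label{eq:holder}
|C(\bm x)-C(\bm y)|\le K|\bm x-\bm y|^h .
\end{equation}
To see this, note that the tracer difference between two trajectories is damped at a rate of at least $\alpha_-$. At time $-s$ it is forced by at most $K(1+s)\min(1,e^{Ls}|\bm x-\bm y|)$. Bounding the minimum by $(e^{Ls}|\bm x-\bm y|)^h$ and integrating gives Eq.~(\ref{eq:holder}).

\section{\label{sec:stretch}Finite-time stretching by the flow}

The largest backward finite-time Lyapunov exponent in a disc $U$ has the upper limit
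\begin{equation}
\lambda(U)=\limsup_{T\to\infty}\frac1T\log\sup_U|\nabla\bm X_T| .
\end{equation}
The \emph{chaotic set}, $\Sigma$, consists of the points $\bm x$ such that $\lambda(U)>0$ for every disc centred on $\bm x$. It is closed, and contains every point with a positive backward Lyapunov exponent.

Finite separations are also needed. A closed disc $B$ of radius $\rho<1$ is \emph{$(A,\ell)$-stretched} if
\begin{equation}
\label{eq:stretched}
\operatorname{diam}\bm X_T(B)\ge\ell\quad\text{for some }0\le T\le A\log(1/\rho).
\end{equation}
The set $\bm X_T(B)$ then projects onto an interval of length at least $\ell$. So, for any $N$, there are $N$ points of $B$ whose images are at least $\ell/N$ from one another.

A region is \emph{uniformly stirred} if, for some $A,\ell>0$, all sufficiently small discs in it are $(A,\ell)$-stretched. This is a positive lower bound on a finite-size Lyapunov exponent \cite{Aurell}. Such an open region lies in $\Sigma$, because Eq.~(\ref{eq:stretched}) gives $\sup_B|\nabla\bm X_T|\ge\frac12\ell e^{T/A}$, with $T\to\infty$ as $\rho\to0$.

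Exponential mixing implies uniform stirring. Suppose that an incompressible flow on the $2\pi$-periodic square satisfies
\[
\Big|\int\varphi\;\vartheta\circ\bm X_T\Big|\le Ke^{-\gamma T}\|\varphi\|_{C^1}\|\vartheta\|_{C^1}
\]
for $\vartheta$ of mean zero, at regularly spaced times $T$. If $\bm X_T(B)$ has diameter less than one, take $\vartheta=1$ on it and let $\varphi$ be a bump on $B$. This gives $\rho^3\le Ke^{-\gamma T}$, so any $A>3/\gamma$ will do. The mixing bound holds almost surely for alternating sine shears with random phases \cite{BCG}, a model whose time reversal has the same form.

Infinitesimal and finite stretching are connected by the following version of Yomdin's argument \cite{Yomdin}.

\medskip\noindent{\bf Lemma 1.} {\it For each $j\ge1$ and $\epsilon>0$ there are $\ell,K>0$ with this property. If the disc $B$ of radius $\rho$ about $\bm x$ has $\operatorname{diam}\bm X_s(B)\le\ell$ for $0\le s\le T$, then}
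\[
|\nabla^i\bm X_s(\bm x)|\le K\rho^{-i}e^{\epsilon s}\qquad(1\le i\le j,\ s\le T).
\]

\noindent{\it Proof.} Put $\gamma=\epsilon/j$ and choose an integer $k>\max(j,L/\gamma)$. For a time step $m$, to be fixed below, define on $|\bm y|\le1$
\[
\bm g_n(\bm y)=[\bm X_{nm}(\bm x+\rho e^{-\gamma nm}\bm y)-\bm X_{nm}(\bm x)]/\ell .
\]
Then $|\bm g_n|\le1$ while $nm\le T$. Also $\bm g_{n+1}(\bm y)=\bm\Lambda_n(\bm g_n(e^{-\gamma m}\bm y))$, where $\bm\Lambda_n$ is the backward map over one step, centred on the trajectory and measured in units of $\ell$. Its first derivative is at most $e^{Lm}$, and its $i$th derivative is $O(\ell^{i-1})$ for fixed $m$. Once $m$ is chosen, a small enough $\ell$ makes all its derivatives up to order $k$ at most $e^{Lm}$.

Suppose that $|\nabla^k\bm g_n|\le1$, as is true for $n=0$. Interpolation bounds the lower derivatives of $\bm g_n$ by a constant depending only on $k$. The chain rule then gives $|\nabla^k\bm g_{n+1}|\le K_ke^{(L-k\gamma)m}$. Choose $m$ to make this at most one. By induction, $|\nabla^i\bm X_{nm}(\bm x)|\le K(\rho^{-1}e^{\gamma nm})^i$ for $i\le k$. Intermediate times involve one further map with bounded derivatives. $\square$

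\medskip
Two consequences will be used.

(i) \emph{Every neighbourhood of a point of $\Sigma$ contains arbitrarily small $(A,\ell)$-stretched discs, for some fixed $A$ and $\ell$.} In a smaller neighbourhood there are, for some $\lambda>0$, points with $|\nabla\bm X_T|\ge e^{\lambda T}$ at arbitrarily large $T$. Take the disc of radius $\rho=e^{-\lambda T/3}$ about such a point. If its diameter stayed below $\ell$, Lemma~1 with $j=1$ and $\epsilon=\lambda/3$ would give $|\nabla\bm X_T|\le Ke^{2\lambda T/3}$. For large $T$ the disc is therefore stretched, with $A=3/\lambda$.

(ii) \emph{The image $C$ is smooth outside $\Sigma$.} If $\lambda(U)\le0$ then $|\nabla\bm X_s|\le Ke^{\epsilon s}$ on $U$ for each $\epsilon>0$. Lemma~1 applies to discs of radius $K^{-1}e^{-\epsilon T}$, so every derivative of $\bm X_s$ grows subexponentially on compact subsets of the interior of $U$. Start the tracer from zero at time $-n$, and regard its value at time $-s$ as a function of the label $\bm x$. Each $\bm x$-derivative obeys a linear equation with damping at least $\alpha_-$. The forcing is a polynomial in the lower derivatives and in the derivatives of $\bm X_s$ and $R+\xi$. By induction, each derivative is $O(e^{\epsilon s})$ for every $\epsilon$, uniformly in $n$. The limit at $s=0$ is thus smooth.

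\section{\label{sec:values}The distribution of tracer values}

Parcels that were once far apart have felt different weather. Their tracer values therefore cannot be predicted accurately from one another, however close the parcels are now.

We use a standard property of Gaussian fields \cite{Bogachev}. Let $f_1,\dots,f_N$ be linearly independent functions with finite Cameron--Martin norms $\|f_i\|_\xi$. Then
\begin{equation}
\label{eq:split}
\xi=\xi'+\sum_iz_if_i ,
\end{equation}
where $\bm z$ is Gaussian and independent of $\xi'$, and its covariance is the inverse of the Gram matrix of the $f_i$. By Hadamard's inequality the density of $\bm z$ is at most $\prod_i\|f_i\|_\xi$. Since $\|f\|_\xi^2$ is proportional to $\int|\hat f|^2/\Phi$, Eq.~(\ref{eq:spectrum}) gives
\begin{equation}
\label{eq:cm}
\|f\|_\xi^2\le K\iint\big[f^2+(\partial_tf)^2\big]\,d\bm x\,dt
\end{equation}
whenever $f$ contains only wavenumbers $|\bm k|\le k_0$.

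\medskip\noindent{\bf Lemma 2.} {\it Let $\bm x_1,\dots,\bm x_N$ be distinct, and let $\bm y_1,\dots,\bm y_{N'}$, with $0\le N'\le N$, differ from all of them. For $T\ge0$ put
\[
\Pi_i=\prod_{\bm y}\big(1+|\bm X_T(\bm y)-\bm X_T(\bm x_i)|^{-1}\big),
\]
where $\bm y$ runs over both lists, omitting $\bm x_i$. Given the values $C(\bm y_j)$, the values $C(\bm x_i)$ have a joint density of at most $K\prod_i(e^{\alpha_+T}\Pi_i)$. The constant depends on $N$, but not on $T$ or the points.}

\medskip\noindent{\it Proof.} Fix a real Schwartz function $\beta$ with $\beta(0)=1$ and wavenumbers at most $k_0/2$. Fix a smooth $\chi\ge0$, supported in $[0,1]$, with unit integral. Writing $\bm x'=\bm x-\bm X_s(\bm x_i)$ and $\bm d_{\bm y}=\bm X_s(\bm y)-\bm X_s(\bm x_i)$, set
\begin{equation}
\label{eq:bump}
B_i(\bm x,s)=\beta(\bm x')\prod_{\bm y}\Big(1-\frac{\bm x'\cdot\bm d_{\bm y}}{|\bm d_{\bm y}|^2}\Big).
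\end{equation}
This equals one on the trajectory of $\bm x_i$ and zero on all the others. Let $f_i(\bm x,-s)=\chi(s-T)B_i(\bm x,s)$. Multiplying $\beta$ by a polynomial introduces no new wavenumbers. Since $|\partial_s\bm d_{\bm y}|\le L|\bm d_{\bm y}|$, the vector $\bm d_{\bm y}/|\bm d_{\bm y}|^2$ and its time derivative are at most $K/|\bm d_{\bm y}(T)|$ for $T\le s\le T+1$. Hence Eq.~(\ref{eq:cm}) gives $\|f_i\|_\xi\le K\Pi_i$.

Now fix $\xi'$ in Eq.~(\ref{eq:split}). The values $C(\bm y_j)$ do not depend on $\bm z$, and $C(\bm x_i)$ depends only on $z_i$, with
\[
\frac{\partial C(\bm x_i)}{\partial z_i}=\int\chi(s-T)\,e^{\int_{-s}^0\partial_cR\,dt}\,ds\ge e^{-\alpha_+(T+1)} .
\]
Change variables from $\bm z$ to the $C(\bm x_i)$, and average over $\xi'$ given the $C(\bm y_j)$. $\square$

\section{\label{sec:exact}Tracer dynamics from two exact images}

Let $\Omega$ be an open window in the first image. A \emph{match} is a smooth pair $(\bm\psi',H')$, with $\partial_cH'>0$, that satisfies Eq.~(\ref{eq:transfer}) on $\Omega$. Any smooth velocity, reaction and source that carry the first image to the second provide a match. Each match assigns a relaxation rate through Eq.~(\ref{eq:abar}).

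\medskip\noindent{\bf Theorem 1.} {\it Almost surely, the following hold for every $\Omega$ and every $\tau>0$.

(a) At each $\bm x\in\Omega\cap\Sigma$, every match has $\bm\psi'(\bm x)=\bm\psi(\bm x)$ and
\[
\partial_c^jH'(\bm x,C_1(\bm x))=\partial_c^jH(\bm x,C_1(\bm x))\qquad(j\ge0).
\]
In particular it gives the true value of $\bar\alpha(\bm x)$.

(b) Let $\bm\phi$ be a diffeomorphism and $a$ a smooth function, equal to the identity and to zero outside a compact subset of $\Omega\setminus\Sigma$. Then there is a match with displacement $\bm\psi\circ\bm\phi$ and rate $\bar\alpha+a$.}

\medskip\noindent{\it Proof.} For (b), take $\bm\psi'=\bm\psi\circ\bm\phi$ and
\[
H'(\bm x,c)=C_2(\bm\psi'(\bm x))+e^{-\tau a(\bm x)}[H(\bm x,c)-H(\bm x,C_1(\bm x))].
\]
This equals $H$ outside the compact set, and is smooth on $\Omega\setminus\Sigma$ by (ii) and Eq.~(\ref{eq:transfer}).

For (a), we show that a false match would be a smooth symmetry of the first image, and that there are too few candidate symmetries for one to occur by chance.

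\emph{Reduction to one image.} Given a match, put $\bm\phi=\bm\psi^{-1}\circ\bm\psi'$ and define $G$ by $H(\bm\phi(\bm x),G(\bm x,c))=H'(\bm x,c)$. Then $G$ is smooth, $\partial_cG>0$, and
\begin{equation}
\label{eq:symmetry}
C(\bm\phi(\bm x))=G(\bm x,C(\bm x)).
\end{equation}
Write $\Psi=G-c$. If (a) fails at $\bm x_*\in\Sigma$, then either $\bm\phi(\bm x_*)\ne\bm x_*$, in which case we set $j=1$, or $\partial_c^j\Psi(\bm x_*,C(\bm x_*))\ne0$ for some $j\ge1$.

By continuity there are a closed disc $U$, with $\bm x_*$ in its interior, and a closed interval $V\supset C(U)$, such that one of the inequalities
\begin{equation}
\label{eq:alternative}
|\bm\phi(\bm x)-\bm x|\ge1/M,\qquad|\partial_c^j\Psi|\ge1/M
\end{equation}
holds throughout $U\times V$, for a large integer $M$. Let $U'$ be a disc containing $U$ and $\bm\phi(U)$. All three sets may be taken to have rational parameters. Let $A$ and $\ell$ be the constants given by (i) for $U$, and define
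\[
p=j(A\alpha_++1)/h,\qquad q=p+AL+A\alpha_++1 .
\]
Fix an integer $k\ge q/h^2$. Enlarge $M$ so that $\partial_cG\ge1/M$ on $U\times V$, the $C^k$ norms of $\bm\phi$ and $G$ there are at most $M$, and Eq.~(\ref{eq:holder}) holds on $U'$ with constant $M$.

There are countably many choices of $(U,U',V,j,M)$, so fix one. Let $\mathcal F$ be the non-random class of all smooth pairs $(\bm\phi,G)$ that obey Eq.~(\ref{eq:alternative}), these bounds, and $\bm\phi(U)\subset U'$. Let $\mathcal E$ be the event that $C(U)\subset V$, that the H\"older bound holds, and that some member of $\mathcal F$ satisfies Eq.~(\ref{eq:symmetry}) on $U$. It suffices to show that $\mathcal E$ is a null event.

\emph{Counting the candidates.} Take a stretched disc $B\subset U$ of small radius $\rho$, with its time $T$, so that $e^T\le\rho^{-A}$. On $\mathcal E$, the set $C(B)$ lies in one of $O(\rho^{-h})$ fixed intervals $J\subset V$ of length $O(\rho^h)$. On $B\times J$, each member of $\mathcal F$ is within $K\rho^{hk}\le K\rho^{q/h}$ of its Taylor polynomial of degree $k-1$. Group the members by rounding the coefficients to multiples of $\rho^{q/h}$, and choose one member from each group.

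This gives a non-random list of at most $K\rho^{-Q}$ triples $(J,\bm\phi,G)$, where $Q$ depends only on $k$, $q$ and $h$. By the H\"older bound, on $\mathcal E$ some triple in the list satisfies
\begin{equation}
\label{eq:approx}
C(\bm x)\in J,\quad|C(\bm\phi(\bm x))-G(\bm x,C(\bm x))|\le K\rho^q
\end{equation}
for all $\bm x\in B$.

\emph{The probability for one candidate.} Fix an integer $N>Q$ and a triple in the list. Choose $6N$ points $\bm x_i\in B$ whose images under $\bm X_T$ are at least $\ell/6N$ apart, and put $\bm y_i=\bm\phi(\bm x_i)$.

Suppose first that $|\bm y_i-\bm x_i|\le\rho^p$ for at least $3N$ indices, and keep $N$ of them. For small $\rho$, the second inequality in Eq.~(\ref{eq:alternative}) must be the one that holds. Equation~(\ref{eq:approx}) and the H\"older bound require $|\Psi(\bm x_i,C(\bm x_i))|\le K\rho^{hp}$. On an interval, a function whose $j$th derivative has modulus at least $1/M$ can have modulus below $\varepsilon$ only on a set of length $K\varepsilon^{1/j}$ \cite{CCW}. Each $C(\bm x_i)$ is thus confined to a fixed set of length $K\rho^{A\alpha_++1}$. Lemma~2, with $N'=0$ and $\Pi_i\le K$, bounds the probability by $K\rho^N$.

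Otherwise, keep $3N$ indices with $|\bm y_i-\bm x_i|>\rho^p$. Draw an arrow from $i$ to $i'\ne i$ if $|\bm X_T(\bm y_i)-\bm X_T(\bm x_{i'})|<\ell/12N$. At most one arrow leaves each index, so every subgraph has a vertex with at most two neighbours. Repeatedly selecting such a vertex, and discarding its neighbours, gives $N$ indices with no arrows between them. For these, only one factor of $\Pi_i$ can be large, and
\[
|\bm X_T(\bm y_i)-\bm X_T(\bm x_i)|\ge e^{-LT}\rho^p\ge\rho^{p+AL}.
\]
Hence $\Pi_i\le K\rho^{-p-AL}$. Given the $C(\bm y_i)$, Eq.~(\ref{eq:approx}) confines each $C(\bm x_i)$ to an interval of length $K\rho^q$, since $\partial_cG\ge1/M$. By Lemma~2 the probability is at most $K(\rho^{q-p-AL-A\alpha_+})^N=K\rho^N$.

Summing over the list shows that $\mathcal E$ lies in an event of probability at most $K\rho^{N-Q}$. This tends to zero with $\rho$. $\square$

\medskip
If $\alpha$ is constant, a single point of $\Sigma$ in the window determines it. There is no restriction on the ratio of relaxation to stirring. In particular the theorem covers rapid relaxation, where the structure-function exponents take the trivial values $\zeta_q=q$ \cite{Neufeld} and no longer depend on $\alpha$.

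Some variability in the forcing is needed. With a flow of period $\tau$, constant $\alpha$ and a steady source, the two images coincide. Running the same dynamics twice as fast then gives a match with rate $2\alpha$.

\section{\label{sec:sst}Sea-surface temperature from measured images}

Now let the tracer be first-order, and add the term $D\nabla^2C$ to Eq.~(\ref{eq:model}). The resulting images are $C_1^D$ and $C_2^D$, while $C$ still denotes the first image without diffusion. They are observed on open rectangles $\Omega$ and $\Omega_2$. Errors are measured in the weak norm
\[
\|u\|_*=\sup\Big\{\Big|\int u\varphi\Big|:\|\varphi\|_{C^2}\le1\Big\},
\]
where $\varphi$ has compact support in the relevant rectangle. This norm allows pixel noise to average out. The measured images $I_1$ and $I_2$ are integrable functions with
\begin{equation}
\|I_1-C_1^D\|_*+\|I_2-C_2^D\|_*\le\delta .
\end{equation}

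The unknown is $\theta=(\bm\psi,E,S)$. Let $\mathcal A$ be any set of candidates $\theta'=(\bm\psi',E',S')$ that contains $\theta$ and is compact in $C^\infty(\overline\Omega)$. Each candidate is to have $E'>0$, with $\bm\psi'$ an embedding of $\overline\Omega$ in $\Omega_2$. Compactness amounts to closedness together with a prior bound, of any size, on each derivative. The estimate $\hat\theta$ is any minimiser over $\mathcal A$ of the misfit
\begin{equation}
\label{eq:misfit}
\|I_2\circ\bm\psi'-E'I_1-S'\|_* .
\end{equation}
A minimiser exists because the misfit is lower semicontinuous. It uses neither $D$ nor the statistics of $\xi$.

\medskip\noindent{\bf Theorem 2.} {\it (a) Suppose that $\Omega$ is uniformly stirred. Almost surely, for every such $\mathcal A$, every $j\ge0$ and every $0<\epsilon<1$, there is a $K$ such that
\begin{equation}
\label{eq:stability}
\|\hat\theta-\theta\|_{C^j}\le K(\delta+D)^{1-\epsilon}\qquad(0\le\delta,D\le1).
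\end{equation}
The same bound then holds for the error in $\bar\alpha=-\tau^{-1}\log E$.

(b) Suppose that $\Omega$ is not uniformly stirred, and that $D=0$. Almost surely there are triples $\theta_n=(\bm\psi,E_n,S_n)\to\theta$ in $C^\infty$, with $\eta_n=\max|E_n-E|>0$, whose second images differ from $C_2$ uniformly by $o(\eta_n^M)$ for every $M$. Thus no bound by a positive power of $\delta$ holds on all classes $\mathcal A$, whatever estimate is used.}

\medskip
Part (a) rests on a linear estimate. It says that a small displacement and a small change of contrast cannot be hidden by a smooth source. Gradients of $C$ are taken in the sense of distributions.

\medskip\noindent{\bf Lemma 3.} {\it If $\Omega$ is uniformly stirred, there are constants $k$ and $\nu$, and almost surely a $K$, such that
\[
\|\bm a\cdot\nabla C+bC+g\|_*\ge K^{-1}\|(\bm a,b,g)\|_{C^k}^{-\nu}
\]
for all smooth $\bm a,b,g$ on $\overline\Omega$ with $\max|(\bm a,b)|=1$.}

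\medskip\noindent{\it Proof.} Let $\rho$ run over small powers of $1/2$, and put
\[
p=A(\alpha_++4L),\qquad r=\rho^{(p+2)/h}.
\]
Fix an integer $k\ge1+2(p+2)/h$. Place a grid of $O(\rho^{-2})$ discs of radius $\rho$ in $\Omega$, more than $\rho$ from its edge, so that every point of $\Omega$ is within $K\rho$ of one of them. In each disc choose a time $T$ as in Eq.~(\ref{eq:stretched}), and $N$ points $\bm x_i$ whose images are at least $\ell/N$ apart. The integer $N$ is fixed below. Let $C_r=\omega_r*C$, where $\omega_r$ is a smooth averaging kernel of radius $r$, and put $\bm Z_i=(\nabla C_r(\bm x_i),C_r(\bm x_i))$.

\emph{Covariance of the $\bm Z_i$.} Fix a disc and a unit vector $(\bm u_1,\dots,\bm u_N)$ in $\mathbb R^{3N}$. With $B_i$ from Eq.~(\ref{eq:bump}) and $N'=0$, consider the forcing
\[
f(\bm x,-s)=\chi(s-T)\sum_iB_i(\bm x,s)^2\,l_i(\bm x,s).
\]
Here $l_i$ is affine in $\bm x-\bm X_s(\bm x_i)$. It is chosen so that $W_s\,(B_i^2l_i)\circ\bm X_s$ has gradient and value $\bm u_i$ at $\bm x_i$. The other terms vanish there together with their gradients. By Eq.~(\ref{eq:integral}), the response of $C$ to $f$ has gradient and value exactly $\bm u_i$ at each $\bm x_i$.

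We have $W_s^{-1}\le e^{\alpha_+s}$, $|\nabla W_s|/W_s\le Ke^{Ls}$ and $|(\nabla\bm X_s)^{-1}|\le e^{Ls}$. The coefficients of $l_i$ and their time derivatives are therefore $O(e^{(\alpha_++2L)T})$. The $m$th derivatives of $W_s$ and $\bm X_s$ are $O(e^{mLs})$. It follows that both $\|f\|_\xi$ and the $C^2$ norm of the response are at most $K\rho^{-p}$.

Averaging changes the gradient and value of the response by at most $Kr\rho^{-p}$, which tends to zero. Adding $f$ to $\xi$ thus increases $\sum_i\bm u_i\cdot\bm Z_i$ by at least $1/2$. By Eq.~(\ref{eq:split}) the variance of this sum is at least $1/(4\|f\|_\xi^2)$. So the Gaussian vector $(\bm Z_1,\dots,\bm Z_N)$ has covariance at least $K^{-1}\rho^{2p}$ times the identity.

\emph{Polynomial coefficients.} On each disc consider the polynomial triples $\bm P=(\bm a,b,g)$ of degree less than $k$, expanded about the centre, whose coefficients are multiples of $r^2$ and at most $\rho^{-1}$ in size. Keep those with $|(\bm a,b)|\ge1/4$ at every $\bm x_i$. Over all discs there are at most $K\rho^{-Q}$ of them, with $Q$ independent of $N$. For each, the covariance bound shows that the event
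\begin{equation}
\label{eq:polyevent}
|\bm P(\bm x_i)\cdot(\bm Z_i,1)|\le\rho^{p+1}\qquad(i=1,\dots,N)
\end{equation}
has probability at most $K\rho^N$. Take $N>Q$. By the Borel--Cantelli lemma, almost surely none of these events occurs once $\rho$ is small.

\emph{Smooth coefficients.} Let $\max|(\bm a,b)|=1$ and $\|(\bm a,b,g)\|_{C^k}\le\rho^{-1/2}$. Suppose that $u=\bm a\cdot\nabla C+bC+g$ has $\|u\|_*\le r^5$. For small $\rho$ there is a grid disc on which $|(\bm a,b)|\ge1/2$. There $|\omega_r*u|\le Kr$, because $\|\omega_r\|_{C^2}\le Kr^{-4}$.

As in the commutator estimate of Ref.~\cite{DL}, the difference $\omega_r*(\bm a\cdot\nabla C)-\bm a\cdot\nabla C_r$ at $\bm x$ equals
\[
-\int[C(\bm y)-C(\bm x)]\,\nabla_{\bm y}\cdot\big\{\omega_r(\bm x-\bm y)[\bm a(\bm y)-\bm a(\bm x)]\big\}d\bm y .
\]
By Eq.~(\ref{eq:holder}) this is at most $Kr^h\rho^{-1/2}=K\rho^{p+3/2}$. The corresponding errors for $b$ and $g$ are at most $Kr\rho^{-1/2}$.

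On the disc, $(\bm a,b,g)$ is within $Kr^2$ of its rounded Taylor polynomial $\bm P$, by the choice of $k$. Also $|\bm Z_i|\le K/r$. Together these bounds give $|\bm P(\bm x_i)\cdot(\bm Z_i,1)|\le K\rho^{p+3/2}$. For small $\rho$ this is one of the excluded events (\ref{eq:polyevent}). Hence $\|u\|_*>r^5$. Taking the largest permitted $\rho$ proves the lemma, with $\nu=10(p+2)/h$. $\square$

\medskip\noindent{\it Proof of Theorem 2(a).} Write $\mu=\delta+D$. Only small $\mu$ need be considered, since $\mathcal A$ is bounded.

\emph{Diffusion.} The Feynman--Kac formula gives $C^D$ as the average of Eq.~(\ref{eq:integral}) over trajectories perturbed by $\sqrt{2D}$ times a Brownian motion. Let $m_s$ be the maximum modulus of that motion up to time $s$. By Gronwall's inequality the trajectories move by at most $d_s=e^{Ls}\sqrt{2D}\,m_s$. The integrand changes by at most $Ke^{-\alpha_-s}(1+s+m_s)^2\min(1,d_s)$. Using $\min(1,d_s)\le d_s^h$ gives
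\begin{equation}
\label{eq:diffusion}
|C^D(\bm x,t)-C(\bm x,t)|\le KD^{h/2}
\end{equation}
on bounded sets of space and time.

Integrating the diffusive equation along the unperturbed trajectories $\bm\psi_t$ gives
\[
C_2^D\circ\bm\psi-EC_1^D-S=D\int_0^\tau e^{-\int_t^\tau\alpha}\,(\nabla^2C^D)\circ\bm\psi_t\,dt .
\]
The right side has weak norm at most $KD$, as is seen by changing variables and moving the Laplacian onto the test function. Composition with $\bm\psi'$ and multiplication by $E'$ are bounded in the weak norm, uniformly on $\mathcal A$. So $\theta$, and hence $\hat\theta$, has misfit at most $K\mu$. It follows that
\begin{equation}
\label{eq:residual}
\|C_2^D\circ\hat{\bm\psi}-\hat EC_1^D-\hat S\|_*\le K\mu .
\end{equation}
By Eqs.~(\ref{eq:diffusion}) and (\ref{eq:residual}), any limit of estimates as $\mu\to0$ is a match. Since $\Omega\subset\Sigma$, Theorem~1 shows that this limit is $\theta$. By compactness, $\hat\theta\to\theta$ in $C^\infty$ as $\mu\to0$, uniformly over the data.

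\emph{Interpolation.} For $u$ in a bounded subset of $C^\infty(\overline\Omega)$, and any $j$ and $0<\epsilon<1$,
\begin{equation}
\label{eq:interp}
\|u\|_{C^j}\le K\|u\|_*^{1-\epsilon}\le K(\max|u|)^{1-\epsilon}.
\end{equation}
Indeed, convolution with a one-sided kernel of width $r$ that reproduces polynomials of degree less than $m$ gives $\|u\|_{C^j}\le K(r^{-j-4}\|u\|_*+r^m)$. Take $m$ large and optimise over $r$.

\emph{Linearisation.} Write $\hat{\bm\psi}=\bm\psi\circ(\mathrm{id}+\bm w)$, $e=\hat E-E$ and $\sigma=\hat S-S$. Let $\eta=\max|(\bm w,e)|$ and $Y=C_2^D\circ\bm\psi$. For small $\bm w$,
\[
\|Y\circ(\mathrm{id}+\bm w)-Y-\bm w\cdot\nabla Y\|_*\le K\|\bm w\|_{C^3}^2 .
\]
To check this, push a test function $\varphi$ forward as a density by $\mathrm{id}+t\bm w$, obtaining $\varphi_t$. With $\bm w_t=\bm w\circ(\mathrm{id}+t\bm w)^{-1}$, we have $\partial_t^2\varphi_t=\sum_{i,j}\partial_i\partial_j(w_t^iw_t^j\varphi_t)$. This is $O(\|\bm w\|_{C^3}^2)$, and $Y$ is locally bounded, so Taylor's formula in $t$ gives the claim.

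Subtract the residual of $\theta$ from Eq.~(\ref{eq:residual}) and use Eq.~(\ref{eq:interp}). This gives
\begin{equation}
\label{eq:linear}
\|\bm w\cdot\nabla Y-eC_1^D-\sigma\|_*\le K(\mu+\eta^{2-2\epsilon}).
\end{equation}
In particular $\|\sigma\|_*\le K(\mu+\eta^{1-\epsilon})$. By Eq.~(\ref{eq:interp}) it is therefore enough to bound $\eta$, and we may assume that $\eta>\mu$. Then $\bm w$, $e$ and $\sigma$ are all $O(\eta^{1-2\epsilon})$ in $C^k$.

In Eq.~(\ref{eq:linear}) replace $C_1^D$ by $C$, and $Y$ by $EC+S$. By Eq.~(\ref{eq:diffusion}) the cost is at most $KD^{h/2}\eta^{1-\epsilon}\le K\eta^{1+h/2-\epsilon}$. The expression inside the norm becomes $\bm a\cdot\nabla C+bC+g$, with
\[
\bm a=E\bm w,\quad b=\bm w\cdot\nabla E-e,\quad g=\bm w\cdot\nabla S-\sigma .
\]
The maximum of $|(\bm a,b)|$ lies between $\eta/K$ and $K\eta$. Dividing by it and applying Lemma~3 gives
\[
\eta^{1+2\nu\epsilon}\le K\big(\mu+\eta^{2-2\epsilon}+\eta^{1+h/2-\epsilon}\big).
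\]
For small $\epsilon$ the last two terms are absorbed on the left, since $\eta\to0$ with $\mu$. Thus $\eta\le K\mu^{1/(1+2\nu\epsilon)}$. As $\epsilon$ is arbitrary, Eq.~(\ref{eq:stability}) follows. $\square$

\medskip\noindent{\it Proof of Theorem 2(b).} For each $n\ge2$ there is a disc in $\Omega$, of radius $\rho_n\le1/n$, whose backward images have diameter less than $1/n$ up to the time $T_n=n^2\log(1/\rho_n)$. Let $C^{(n)}$ be the part of the integral (\ref{eq:integral}) with $s\le T_n$. Then $|C-C^{(n)}|\le Ke^{-\alpha_-T_n/2}$. For each $j$ and all large $n$, Lemma~1 with a small $\epsilon$ gives $|\nabla^jC^{(n)}|\le K\rho_n^{-j}$ on the concentric disc of half the radius.

Let $\varphi_n$ be a fixed bump of height one, rescaled to that smaller disc, and put
\[
E_n=E+\rho_n^n\varphi_n,\qquad S_n=S-\rho_n^n\varphi_nC^{(n)} .
\]
The changes are $O(\rho_n^{n-j})$ in $C^j$, and $\eta_n=\rho_n^n$. The second image changes by $\rho_n^n\varphi_n(C-C^{(n)})$, composed with $\bm\psi^{-1}$. This is at most $K\eta_n^{n\alpha_-/2}$. $\square$

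\medskip
Finally, consider images made of $n$ equal pixels with sides of order $n^{-1/2}$. Each pixel records its mean temperature plus an independent centred error of bounded variance. Pixel averaging contributes $O(n^{-1/2})$ to $\delta$, because a test function varies by that amount across a pixel.

To bound the noise, expand it in the orthonormal sine modes of the rectangle, with Laplacian eigenvalues $\kappa_m$ and coefficients $\zeta_m$. Each $\zeta_m$ has variance at most $K/n$. The squared weak norm is at most $K\sum_m\kappa_m^{-2}\zeta_m^2$, and $\sum_m\kappa_m^{-2}$ converges in two dimensions. So $\delta=O(n^{-1/2})$ in probability. In a uniformly stirred window, therefore,
\begin{equation}
\label{eq:rate}
\max_\Omega\big(|\hat{\bar\alpha}-\bar\alpha|+|\hat{\bm\psi}-\bm\psi|\big)=O\big((n^{-1/2}+D)^{1-\epsilon}\big)
\end{equation}
in probability.

With Gaussian errors of fixed variance, no method improves on $n^{-1/2}$. Increasing $\alpha$ by $n^{-1/2}$ between the images leaves the first image unchanged, and alters each pixel of the second by $O(n^{-1/2})$. The relative entropy of the two sets of data stays bounded, so they cannot be reliably distinguished, even if the flow and the source are known.

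\section{\label{sec:discussion}Discussion}

Abraham and Bowen \cite{AB} proposed that imagery could reveal the time-scales of a tracer if the stirring had been measured. The results above show that the stirring has only to have occurred. Two images then determine the relaxation rate as a function of position, together with both components of the displacement. No Lyapunov exponent has to be estimated, and no form is assumed for the distribution of stretching rates. When $D$ is at most of order $n^{-1/2}$, ignorance of the flow and the source costs less than any power of the number of pixels.

Equation~(\ref{eq:misfit}) is a form of pattern matching with a free gain and offset \cite{Neg}. The cross-correlation method \cite{Emery} normalises the gain away. Here the gain is the quantity of interest, since it equals $e^{-\tau\bar\alpha}$. A map of $\bar\alpha$ would bear on the remote sensing of mixed-layer depth, an application raised in Ref.~\cite{AB}. Theorem~1(b) also identifies where this cannot work. Inside a permanently regular eddy core, any relaxation rate is consistent with the images.

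The results are asymptotic. No satellite data have been analysed, and we offer no new value for the East Australian response time. The constant in Eq.~(\ref{eq:stability}) is not explicit, and may be large when the forcing is weak or the relaxation is rapid. Minimising the misfit is a non-convex problem, whose computational cost has not been considered. Stability has been proved only for first-order tracers, although uniqueness holds for nonlinear ones. The main physical assumption is that the velocity and the forcing are smooth on the scale of the filaments. Where sub-mesoscale motions or patchy wind mixing act directly on those scales, the performance of the estimate will have to be tested against observations.

\end{document}
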